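# Spanning Halin Subgraphs below Dirac's Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Halin graph* is formed from a plane tree with at least four vertices and no vertex of degree 2 by adding a cycle through the leaves in their cyclic order. Every Halin graph is hamiltonian-connected. Chen and Shan proved that every large $n$-vertex graph with minimum degree at least $(n+1)/2$ has a pancyclic spanning Halin subgraph. We show that a large graph with minimum degree at least $(2n+3)/5$ has a spanning Halin subgraph if and only if it is hamiltonian-connected, apart from an explicit family of nearly bipartite graphs of odd order. The subgraph can again be chosen pancyclic. The bound $(2n+3)/5$ is best possible for every large $n$.

## 1 Introduction

By Dirac's theorem [7], a graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ is hamiltonian. Ore [14] showed that if $\delta(G)\ge (n+1)/2$, then $G$ is *hamiltonian-connected*: any two vertices are the ends of a hamiltonian path. Halin graphs, introduced in [9], are hamiltonian-connected by a theorem of Barefoot [1]. Chen and Shan [2] strengthened Ore's conclusion for large $n$ by showing that $\delta(G)\ge(n+1)/2$ forces a pancyclic spanning Halin subgraph.

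The examples showing that their bound is sharp are not hamiltonian-connected. One may therefore ask how far the degree can be lowered before this necessary condition ceases to be sufficient. We answer this question exactly for large graphs.

Call an $n$-vertex graph *exceptional* if $n$ is odd, no vertex has degree $n-1$, and there is an independent set of size $(n-1)/2$ whose deletion leaves no two disjoint edges. A hamiltonian-connected example is $K_{h,h+1}$, for large $h$, with a two-edge path added inside its larger class.

**Theorem 1.1.** *There exists $n_0$ such that the following are equivalent for every graph $G$ with $n\ge n_0$ vertices and $\delta(G)\ge(2n+3)/5$.*

1. *$G$ has a spanning Halin subgraph.*
2. *$G$ has a pancyclic spanning Halin subgraph.*
3. *$G$ is hamiltonian-connected and not exceptional.*

*For every $n\ge n_0$, some $n$-vertex graph with minimum degree $\lceil(2n+3)/5\rceil-1$ satisfies 3 but not 1.*

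An exceptional graph has $\delta\le(n-1)/2$. Otherwise the vertices outside the independent set would induce a star whose center has degree $n-1$. Hence Theorem 1.1 and Ore's theorem imply the theorem of Chen and Shan. Together with the Chvátal–Erdős theorem [3], Theorem 1.1 also gives a spanning Halin subgraph in every large graph with $\delta\ge(2n+3)/5$ whose connectivity exceeds its independence number.

A Halin graph other than a wheel contains two disjoint triangles, found at two leaves of the tree formed by its internal vertices. Most of our work goes into showing that the two necessary conditions suffice, even slightly below $2n/5$.

**Theorem 1.2.** *There exist $\nu>0$ and $n_0$ such that the following holds. If $G$ is a hamiltonian-connected graph with $n\ge n_0$ vertices, $\delta(G)\ge(2/5-\nu)n$, and two vertex-disjoint triangles, then $G$ has a pancyclic spanning Halin subgraph.*

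The number $(2n+3)/5$ also appears in work of Chen, Shan and Yang (see [17]) on *generalized* Halin subgraphs of 3-connected graphs. There the cycle may visit the leaves in any order, so the subgraph need not be planar or hamiltonian.

From [2] we take the ideas of closing a ladder by two triangles and of joining two Halin graphs by three edges. Our ladder lemma is related to results in [4, 5, 11] and uses a variant of robust expansion [12]. Its proof uses the Kleitman–Winston algorithm [10] and a spread random matching, a notion studied in [15]. We also use rotations in the manner of Pósa [16].

We rely on the Regularity Lemma, so $n_0$ is large. We do not settle the question in [2] of whether $(n+1)/2$ suffices for every $n\ge4$.

## 2 Notation and definitions

Graphs are finite and simple, and $|G|$ is the order of $G$. For disjoint sets $X,Y$, we write $G[X,Y]$ for the bipartite graph between them and $e(X,Y)$ for its number of edges. A bipartite graph is *balanced* if its classes have equal size.

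An *end* of a linear forest is a vertex of degree at most 1, and an *end edge* is an edge containing an end. A *ladder* consists of disjoint paths $a_1\cdots a_\ell$ and $b_1\cdots b_\ell$, its *sides*, and the *rungs* $a_ib_i$. We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$.

**Definition 1.** A *strip* is a graph with three distinguished vertices, its *root*, *top* and *bottom*, obtained from a triangle by the following operations.

- **(S1)** Add a vertex adjacent to the root and the top, and make it the top; or do the same with the bottom. The root is the *parent* of the new vertex, which is its *child*.
- **(S2)** Add a vertex adjacent to the root, make it the root, and then perform (S1).

If the last operation is an (S1) that is not part of an (S2), then joining the top to the bottom gives a *closed strip*.

**Proposition 1.** *Every closed strip is a pancyclic Halin graph.*

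**Proof.** Draw the successive roots on a line, the tops above it and the bottoms below it. The roots are the internal vertices of a plane tree and have degree at least 3. The tops and bottoms form the cycle through its leaves.

We claim that every strip has the following two properties.

- Any two distinguished vertices are joined by a spanning path and by a path missing exactly one vertex.
- The top and bottom are joined by a path missing exactly the root.

Both hold for a triangle. Let $r,u,w$ be the root, top and bottom, and suppose a new top $u'$ is added.

After (S1), the paths from $u'$ are obtained by extending those from $u$. A spanning $(r,w)$-path consists of $ru'u$ and the old path missing $r$. The old spanning $(r,w)$-path now misses one vertex.

After (S2), with new root $r'$, use the paths $u'u\cdots rr'$, $r'u'u\cdots w$, $u'r'r\cdots w$ and $u'u\cdots w$. This proves the claim.

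The new vertex is adjacent to the root, so each intermediate strip $D$ other than the triangle has cycles of lengths $|D|$ and $|D|-1$. As each operation adds at most two vertices, all lengths occur. ∎

**Definition 2.** A bipartite graph $H$ with classes $U_1,U_2$ is *$\eta$-robust* if $\delta(H)\ge\eta|H|$ and $e(X,Y)\ge\eta|X||Y|$ whenever $X\subseteq U_1$, $Y\subseteq U_2$ and $|X|+|Y|\ge|H|/2$.

**Lemma 2.1.** *Let $H$ be a bipartite graph of large order $h$.*

*(a) Let $\mu\ll\eta$, and suppose $H$ is $\eta$-robust with class sizes differing by at most $\mu h$. Deleting at most $\mu h$ vertices, and at most $\mu h$ edges at each vertex, leaves an $(\eta/4)$-robust graph.*

*(b) If $H$ is $\eta$-robust, then it has diameter at most $3/\eta$.*

*(c) Suppose the class sizes differ by at most $h/1000$, $\delta(H)\ge h/50$, and all but $h/1000$ vertices have degree at least $0.27h$. Then $H$ is $(1/100)$-robust.*

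**Proof.** (a) Let $X,Y$ be as in Definition 2 for the new graph, with $|X|\le|Y|$. If $|X|\le\eta h/2$, every vertex of $X$ has at least $\eta h/4$ neighbors in $Y$. Otherwise add at most $\mu h$ vertices to $X\cup Y$ and apply the robustness of $H$. This overcounts by at most $2\mu h^2$ edges.

(b) Suppose $H$ splits into two nonadjacent parts with classes $(X_1,Y_1)$ and $(X_2,Y_2)$. Then $(X_1,Y_2)$ or $(X_2,Y_1)$ violates Definition 2. So $H$ is connected. Every third vertex of a shortest path contributes a disjoint neighborhood, which gives the bound.

(c) Let $|X|\ge|Y|$, so $|X|\ge h/4$. If $|Y|\ge h/200$, then four fifths of the vertices of $Y$ have at least $0.019h$ neighbors in $X$. Otherwise $X$ omits at most $0.006h$ vertices of its class, and the minimum degree suffices. ∎

## 3 Proof of Theorem 1.2

Fix a sufficiently small absolute constant $c>0$, put $\theta=c^4$, and choose
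$$1/n\ll\eta\ll\varepsilon\ll d\ll\nu\ll\lambda\ll\theta .$$
Let $G$ be as in Theorem 1.2, with vertex set $V$.

The degree form of the Regularity Lemma [18] gives a partition $V_0,V_1,\dots,V_k$ of $V$ and a spanning subgraph $G'$ with the following properties.

- The number $k$ is bounded in terms of $\varepsilon$, $|V_0|\le\varepsilon n$, and the *clusters* $V_1,\dots,V_k$ have a common size $N$.
- Each vertex loses at most $(d+\varepsilon)n$ edges in $G'$, and each cluster is independent in $G'$.
- Each pair of clusters has density $0$ or more than $d$ in $G'$ and is $\varepsilon$-regular. That is, any subsets of size more than $\varepsilon N$ of the two clusters have density within $\varepsilon$ of that of the pair.

An edge of $G'$ between two clusters is called *regular*. The reduced graph $G_r$ on $\{1,\dots,k\}$ records the pairs of positive density. A *hole* is a pair of nonempty sets $\mathcal X,\mathcal Y\subseteq V(G_r)$ with $|\mathcal X|+|\mathcal Y|\ge(1-\nu)k$ such that no member of $\mathcal X$ is adjacent to a member of $\mathcal Y$.

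**Extremal Case 1.** There is a hole with $\mathcal X\cap\mathcal Y=\emptyset$.

**Extremal Case 2.** There is a hole with $\mathcal X\cap\mathcal Y\ne\emptyset$.

**Non-extremal Case.** There is no hole.

By Proposition 1, the next three theorems imply Theorem 1.2.

**Theorem 3.1.** *In Extremal Case 1, $G$ has a pancyclic spanning Halin subgraph.*

**Theorem 3.2.** *In Extremal Case 2, $G$ has a spanning closed strip.*

**Theorem 3.3.** *In the Non-extremal Case, $G$ has a spanning closed strip.*

We first prove the tools common to all three cases. The parameters in these lemmas are independent of those fixed above.

**Lemma 3.1.** *For every $\kappa>0$ there are $\gamma>0$ and $L$ with the following property. Suppose a digraph of large order $M$ has at least $\kappa|A|(M-|A|)$ arcs leaving each vertex set $A$. Then for any vertices $u,v$, possibly equal, there is $1\le\ell\le L$ such that at least $\gamma M^\ell$ walks from $u$ to $v$ have exactly $\ell$ inner terms.*

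**Proof.** Let $A_0$ be the out-neighborhood of $u$, so $|A_0|\ge\kappa M/2$. Obtain $A_{j+1}$ from $A_j$ by adding all vertices with at least $\kappa^2M/4$ in-neighbors in $A_j$. While $|A_j|\le(1-\kappa/4)M$, at least $\kappa^2M/8$ vertices are added. Hence $v$ has at least $\kappa M/2$ in-neighbors in $A_j$ for some bounded $j$.

Walk backwards from $v$ into $A_j$, and then into ever earlier sets until $A_0$ is reached. There are at least $\kappa^2M/4$ choices at each step. Averaging over the possible lengths gives the result. ∎

**Lemma 3.2.** *Let $1/h\ll\mu\ll\eta$, and let $H$ be $\eta$-robust with both classes of size $h$. Let $a,a',z$ be distinct vertices. Let $Y\subseteq N(a)$, $Y'\subseteq N(a')$ and $Y_1,\dots,Y_r\subseteq V(H)$ have size at least $\eta h$, where $0\le r\le\mu h$. Then $H$ has a spanning ladder such that:*

- *the first rung joins $a$ to $Y$, and the last rung joins $a'$ to $Y'$;*
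- *each side contains distinct vertices of $Y_1,\dots,Y_r$ in this order, before the rung containing $z$;*
- *$z$ is on one of the first $(r+1)/\mu$ rungs.*

**Proof.** Take $1/h\ll\beta\ll\mu\ll\gamma,1/L\ll\rho\ll\zeta\ll\eta$. Let $\Gamma$ be the graph on $E(H)$ in which opposite edges of a 4-cycle are adjacent. A path of $\Gamma$ whose terms are disjoint edges gives a ladder.

For $E_1,E_2\subseteq E(H)$, let $d_i(v)$ be the degree of $v$ in $E_i$. For either class $U$ of $H$, the number of $\Gamma$-adjacent pairs in $E_1\times E_2$ is at least
$$h^{-2}\Big(\sum_{v\in U}d_1(v)d_2(v)\Big)^2-2h^3. \tag{1}$$
To see this, count for each $(w_1,w_2)$ the vertices $v\in U$ with $vw_1\in E_1$ and $vw_2\in E_2$, and apply the Cauchy–Schwarz inequality. In particular, $\alpha h^2$ edges of $H$ contain at least $\alpha^4h^4-2h^3$ ordered adjacent pairs.

*Good edges.* Repeatedly delete from $\Gamma$ a vertex of degree less than $\rho h^2$. Let $\Gamma^*$ be what remains, and call its vertices *good edges*. The deleted vertices span at most $\rho h^4$ edges of $\Gamma$, so there are at most $(3\rho)^{1/4}h^2$ of them.

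Suppose that a vertex $v$ is joined by deleted edges to a set $D$ of at least $\zeta h$ vertices. At least $\zeta\eta h^2$ good edges meet $D$. By convexity, some $y\in D$ starts at least $\zeta^2\eta^2h^2$ walks $ywy'$ of good edges with $y'\in D$. All but $2h$ of the edges $wy'$ are adjacent to $vy$ in $\Gamma$, so $vy$ was not deleted, a contradiction.

Thus each vertex lies in fewer than $\zeta h$ deleted edges. By Lemma 2.1(a), the graph $H^*$ of good edges is $(\eta/4)$-robust, and it remains so after any $\zeta h$ vertices are deleted.

*Connecting good edges.* We check that $\Gamma^*$ satisfies the hypothesis of Lemma 3.1 with $\kappa$ depending only on $\rho$ and $\eta$. Partition the good edges into $E_1,E_2$. If one part has size at most $\rho h^2/2$, the minimum degree of $\Gamma^*$ suffices.

Otherwise color each vertex of $H$ by the part containing the majority of its good edges. We claim that $\Omega(h^2)$ good edges have an end whose color differs from their part. This is clear if some color has fewer than $\rho h/4$ vertices. If not, there are $\Omega(h^2)$ good edges between the two colors. This follows from the minimum degree when some color has at most $\eta h/2$ vertices in a class, and from robustness otherwise. Hence $\sum_v d_1(v)d_2(v)=\Omega(h^3)$, and (1) gives $\Omega(h^4)$ edges of $\Gamma^*$ between $E_1$ and $E_2$.

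So any two good edges are joined in $\Gamma^*$ by at least $\gamma|\Gamma^*|^\ell$ walks with $\ell$ inner terms, for some $1\le\ell\le L$. Given any set of at most $10L\mu h$ vertices, at least half of these walks have inner terms that are pairwise disjoint and avoid the set.

*The beginning of the ladder.* Choose disjoint good edges from $a$ to $Y$, from $a'$ to $Y'$, and at $z$. Call the last two $f$ and $e$, respectively.

For each $j$, apply (1) to the unused good edges at the part of $Y_j$ in one class. This gives a two-rung ladder with good rungs, both of whose sides meet $Y_j$. Using the walks above, connect the edge at $a$, these $r$ ladders, and $e$ into a single ladder, in this order.

Delete this ladder and both vertices of $f$ from $H^*$, obtaining $H'$. It suffices to find a perfect matching $M$ of $H'$ such that $\Gamma[M\cup\{e,f\}]$ is hamiltonian-connected. By the Chvátal–Erdős theorem [3], this holds if its connectivity exceeds its independence number.

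*Containers.* There is a family of $h^{O(1)}$ sets, called containers, each of size at most $2\beta h^2$, such that each independent set $I$ of $\Gamma$ lies in one of them.

Indeed, start with $C=E(H)$. While $|C|\ge\beta h^2$, take the first vertex $g$ of maximum degree in $\Gamma[C]$, in a fixed order, and delete it. If $g\in I$, record it and delete its neighbors too. By (1), at most $2/\beta^4$ vertices are recorded. They determine the final set $C$, and together with $C$ they cover $I$.

*The matching.* Sample $\lceil\mu h\rceil$ independent uniform $L$-tuples of edges of $H'$. By Chernoff's bound, the following hold with high probability.

- For any two good edges, at least $\gamma\mu h/4$ tuples begin with the inner terms of a walk joining them.
- Each container receives at most $\sqrt\beta h$ sampled edges.

The expected number of tuples containing an edge that meets another sampled edge is $O(L^2\mu^2h/\eta)$. Discard these tuples. For a suitable outcome we get a matching $M_0$ through which any two good edges are joined by at least $\gamma\mu h/8$ internally disjoint paths of $\Gamma$.

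A balanced robust graph has a perfect matching by Hall's theorem. Let $M_1$ be a uniformly random perfect matching of $H'-V(M_0)$. We claim that each edge $uv$ lies in $M_1$ with probability at most $C_0/h$, where $C_0$ depends only on $\eta$.

Given a perfect matching containing $uv$, form a digraph on its edges with an arc from $u_1v_1$ to $u_2v_2$ when $u_1v_2\in E(H')$, the $u_i$ lying in a fixed class. By robustness and Lemma 3.1, for some bounded $\ell$ there are $\Omega(h^\ell)$ alternating cycles through $uv$ and $\ell$ other matching edges. Switching along any of them removes $uv$. For fixed $\ell$, each matching arises from at most $h^{\ell-1}$ such switchings, since its edges at $u$ and $v$ must lie on the cycle. This proves the claim.

The same argument applies after conditioning on up to $j=\lceil\sqrt\beta h\rceil$ edges of $M_1$. So a given container receives $j$ or more edges of $M_1$ with probability at most
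$$\binom{2\beta h^2}{j}(C_0/h)^j\le2^{-j}.$$
Choose $M_1$ so that this happens for no container, and let $M=M_0\cup M_1$. Then $\Gamma[M\cup\{e,f\}]$ has independence number at most $2\sqrt\beta h+2$ and connectivity at least $\gamma\mu h/8$, as required. ∎

**Lemma 3.3.** *Let $1/h\ll\mu\ll\eta$. Let $J$ be a graph of order $h$, let $Q$ be a $(v_1,v_2)$-path in $J$ with $2\le|Q|\le\mu h$, and let $H$ be a balanced $\eta$-robust spanning subgraph of $J-V(Q)$. Suppose that:*

- *each inner vertex of $Q$ has at least $\eta h$ neighbors in $H$;*
- *there are distinct $a_1,a_2\in V(H)$ with $a_iv_i\in E(J)$ and $|N_H(a_i)\cap N_J(v_i)|\ge\eta h$.*

*Then $J$ has a spanning closed strip whose tops form $Q$ and whose roots and bottoms form a ladder. Any prescribed $z\in V(H)\setminus\{a_1,a_2\}$ can be made a root that follows the parents of $Q-v_2$ and lies on one of the first $|Q|/\mu$ rungs.*

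**Proof.** Apply Lemma 3.2, with the two common neighborhoods as $Y,Y'$ and the neighborhoods of the inner vertices of $Q$ as $Y_1,\dots,Y_r$. Take the side containing $z$ as the path of roots. The vertices $v_1,v_2$ form triangles with the end rungs, and the inner vertices of $Q$ have parents in the correct order. ∎

### 3.1 Proof of Theorem 3.1

Let $A_1,A_2$ be the unions of the clusters in $\mathcal X,\mathcal Y$. At most $2\nu n$ vertices lie in neither. Each vertex of $A_i$ has at least $(2/5-4\nu)n$ neighbors in $A_i$, so it is nonadjacent to at most $g_i=|A_i|-(2/5-4\nu)n$ vertices of $A_i$. We have $g_1+g_2\le(1/5+8\nu)n$ and $g_i\le0.34|A_i|$.

We can therefore extend $A_1,A_2$ to a partition $U_1,U_2$ of $V$ in which each vertex of $U_i$ has at least $g_i+n/20$ neighbors in $A_i$. It then has at least $n/20$ common neighbors in $A_i$ with each vertex of $A_i$.

A hamiltonian-connected graph of order at least 4 is 3-connected. Hence there are disjoint edges $x_1x_2,y_1y_2,z_1z_2$ with $x_i,y_i,z_i\in U_i$. In $G[U_i]+x_iy_i$, let $Q_i=x_iy_i$ if $|U_i|$ is even. Otherwise let $Q_i=x_i'x_iy_i$, with a new neighbor $x_i'\in A_i$ of $x_i$. Choose new distinct neighbors in $A_i$ for the two ends of $Q_i$.

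Bisect $U_i\setminus V(Q_i)$ at random. With high probability the resulting bipartite graph satisfies Lemma 2.1(c), and the hypotheses of Lemma 3.3 hold with $\eta=1/100$. We obtain a closed strip spanning $U_i$ in which $z_i$ is a root on the inner face containing $x_iy_i$.

Delete $x_1y_1,x_2y_2$ and add $x_1x_2,y_1y_2,z_1z_2$. The edge $z_1z_2$ joins the two plane trees, and the other two edges join their paths of leaves in cyclic order. The result is a spanning Halin subgraph of $G$.

Suppose the $i$th ladder has $\ell_i$ rungs, and that $z_i$ is on the $k_i$th rung counted from $y_i$. Then $k_i=\ell_i-O(1)$ and $\ell_1+\ell_2\ge n/2-3$. A path running along a ladder may use or skip each rung. So we obtain cycles of all lengths in the following ranges:

- from $3$ to $2\max\{\ell_1,\ell_2\}+1$, within one part;
- from $k_1+k_2+2$ to $2k_1+2k_2+2$, using $y_1y_2$ and $z_1z_2$;
- from $n-\ell_1-\ell_2$ to $n$, using $x_1x_2$ and $y_1y_2$.

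These ranges cover $3,\dots,n$. ∎

### 3.2 Proof of Theorem 3.2

We use a hamiltonian path to find a set $B'$ such that $G-B'$ is covered by exactly $|B'|-1$ disjoint paths. We then arrange these paths in a strip and fill the positions between them with the vertices of $B'$.

We write $\alpha\lesssim\beta$ for $\alpha\le\beta+O(\lambda)$, and use $\gtrsim$ and $\approx$ similarly. All implied constants are absolute. **Cardinalities compared by these three symbols are measured in units of $n$.**

**Claim 3.2.1.** *There are a partition $V=B\cup W$, nonempty sets $Z\subseteq W$ and $K\subseteq B$, and a spanning linear forest $F$ of $G-K$ with $|K|-1$ components, such that:*

*(a) all but $O(\lambda n)$ vertices of $B$ are* normal*, meaning that they are joined in $F$ by regular edges to two vertices of $Z$;*

*(b) each vertex of $Z$ has $O(\lambda n)$ neighbors in $W$, and each vertex of $W$ has $O(\lambda n)$ neighbors in $Z$;*

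*(c) each vertex of $K$ has at least $0.24n$ neighbors in $W$.*

**Proof.** The set $\mathcal A=\mathcal X\cap\mathcal Y$ is independent in $G_r$, and its neighborhood avoids $\mathcal X\cup\mathcal Y$. Let $A_0,B_0$ be the unions of the clusters in $\mathcal A$ and in its neighborhood. Then $|B_0|\le|A_0|+\nu n$, and each vertex of $A_0$ has $\gtrsim2/5$ neighbors in $B_0$. By averaging, there is a set $K\subseteq B_0$ of $\lceil\lambda n\rceil$ vertices, each with at least $0.35n$ neighbors in $A_0$.

A hamiltonian path between two vertices of $K$ shows that $G-K$ has a spanning linear forest $F$ with $|K|-1$ components. Put $w_i=\sum_{v\in V_i\setminus K}(2-\deg_F v)$ for $i\ge1$. Choose $F$ with as few irregular edges as possible, and subject to this with $\sum w_i^2$ minimum.

We shall choose an independent set $\mathcal Z$ of $G_r$. With $B_1$ the union of the clusters adjacent to $\mathcal Z$, we put
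$$B=B_1\cup V_0\cup K,\qquad Z=\bigcup_{i\in\mathcal Z}V_i\setminus K .$$
Then (b) is automatic.

If all edges of $F$ are regular, take $\mathcal Z=\mathcal A$. At least $2|A_0|-2|K|$ edges of $F$ join $A_0$ to $B_0$, which gives (a). Part (c) is clear.

Otherwise choose an integer $\omega\in[4\varepsilon N,4\varepsilon N+k+1]$ different from every $w_i$, and let $\mathcal Z=\{i:w_i>\omega\}$. This set is nonempty, since $\sum w_i\ge\lambda n$. Let $j$ be adjacent to $i\in\mathcal Z$. By regularity, all but $\varepsilon N$ vertices $y\in V_j\setminus K$ are joined by regular edges to three ends of $F$ in $V_i$. One such end $z$ is not in the component of $y$.

If $y$ were an end, we could add $yz$ and delete an irregular edge. So $y$ has degree 2, and it follows that $\mathcal Z$ is independent. Either edge $yu$ of $F$ can be replaced by $yz$. By the choice of $F$, the edge $yu$ is regular and the cluster $V_l$ containing $u$ satisfies $w_l\ge w_i-1\ge\omega$. Thus $l\in\mathcal Z$, proving (a).

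If $A_0\subseteq B_1$, counting edges of $F$ would give $|A_0|-\varepsilon n\le|B_0|-|K|$, which is false. So some cluster of $\mathcal A$ has no neighbor in $\mathcal Z$, and $|B_0\setminus Z|\gtrsim2/5$. Since $|B_0|\lesssim1/2$, the same count gives
$$|A_0\cap B|\lesssim|B_0\cap Z|\lesssim1/10 .$$
This proves (c). ∎

Define $b,m,t$ by
$$b=|B|/n=2/5+m,\qquad t=1-2b=1/5-2m .$$
Then $m\gtrsim0$ and $b=2t+5m$.

The forest $F[W]$ has at most $|B|-1$ components, while $\sum_{z\in Z}(2-\deg_{F[W]}z)\ge2|B|-O(\lambda n)$. Hence it has $\approx b$ components, $\approx t$ edges, and $O(\lambda n)$ ends outside $Z$. Let $qn$ be its number of nontrivial components, and let $S$ be the set of its isolated vertices in $Z$. Then
$$q\lesssim t,\qquad |S|\approx b-q,\qquad |W\setminus Z|\lesssim t-q. \tag{2}$$

We next remove from $B$ the vertices that cannot be matched robustly into $S$. Start with $X=T=\emptyset$. A *move* is a pair of sets $\emptyset\ne X'\subseteq B\setminus X$ and $T'\subseteq S\setminus T$ such that
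$$|X\cup X'|\le(2m+c)n,\qquad |T'|\le(1+\eta)|X'|,$$
and every vertex of $X'$ has at most $\eta n$ neighbors in $S\setminus(T\cup T')$. While a move exists, do the following.

1. Add $X'$ to $X$ and $T'$ to $T$.
2. Add to $T$ all vertices of $S$ adjacent in $F$ to $X'$.
3. Add to $T$ all vertices of $S$ with more than $\lambda n$ neighbors in $X$.

When no move remains, put
$$B'=B\setminus X,\quad S'=S\setminus T,\quad R=V\setminus(B'\cup S'),$$
$$x=|X|/n,\quad \tau=|T|/n,\quad m'=m-x,\quad t'=t+2x .$$
Then
$$b':=|B'|/n=2/5+m'=2t'+5m',\qquad t'=1-2b'=1/5-2m'. \tag{3}$$
A vertex *misses* the vertices of $B'$ to which it is not adjacent.

**Claim 3.2.2.** *We have $\tau\lesssim x\lesssim m$. Vertices of $S'$, $Z$ and $W$ miss $\lesssim m'$, $\lesssim m$ and $\lesssim m+t-q$ vertices, respectively. Each vertex of $R$ has $\gtrsim t-q+4m-2x$ neighbors in $B'$.*

**Proof.** Step 1 contributes at most $(1+\eta)|X|$ vertices to $T$. Once a vertex is in $X$, it has at most $\eta n$ neighbors in $S\setminus T$. So step 3 contributes at most $\eta n/\lambda$ vertices.

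In step 2, the non-normal vertices of $X$ contribute $O(\lambda n)$. Consider a normal vertex $v\in X'\cap V_i$ with an $F$-neighbor in $V_j$. For at most $\varepsilon n$ such vertices in total we have $|X\cap V_i|\le\varepsilon N$ after step 1. For any other, regularity gives $|V_j\cap(S\setminus T)|\le\varepsilon N$ at that moment. These other vertices therefore contribute at most $\varepsilon N$ vertices of each cluster over the whole process. Thus $\tau\lesssim x$.

It follows that $|S'|\gtrsim b-q-2m-c\gtrsim1/5-c$. A vertex of $S'$ has $\gtrsim2/5$ neighbors in $B'$. Hence it misses $\lesssim m'$ vertices, and $x\lesssim m$. The bounds for $Z$ and $W$ follow from Claim 3.2.1(b) and (2).

Finally, each vertex of $R$ has $O(\lambda n)$ neighbors in $S'$. The last bound follows from $|R|\approx t+q+x+\tau$ and $2/5=2t+4m$. ∎

**Claim 3.2.3.** *There is $S^*\subseteq S'$ with $|S^*|\le(4m'+6\theta)n$ such that each vertex of $B'$ has at least $\eta^3n$ neighbors in $S^*$, and the following holds.*

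*Let $U_1\supseteq S^*$ and $U_2\subseteq B'$ be disjoint, with $|U_2|\le|U_1|\le|U_2|+1$. Suppose each vertex of $U_1\setminus S'$ has at least $2|U_1\setminus S'|+\lambda n/2$ neighbors in $U_2$. Then $G[U_1,U_2]$ is $\eta^3$-robust.*

**Proof.** Let $D$ be the set of vertices of $B'$ adjacent to fewer than half of $S'$. Then $|D|\lesssim2m'$. There is a flow along the edges from $D$ to $S'$ in which each vertex of $D$ sends $1+\eta$, each edge carries at most $2/(\eta n)$, and each vertex of $S'$ receives at most 1.

Indeed, otherwise the max-flow min-cut theorem gives $X'\subseteq D$ and $T'\subseteq S'$ with
$$(1+\eta)|X'|>|T'|+2e(X',S'\setminus T')/(\eta n).$$
If $X'$ is minimal, each of its vertices has at most $\eta n$ neighbors in $S'\setminus T'$. Then $(X',T')$ is a move, a contradiction.

We have $|S'|\gtrsim b-q-x\gtrsim1/5+2m'$, so $\pi_0=(2m'+5\theta)n/|S'|$ lies in $[\theta,1]$. Let $\pi(s)$ be the larger of $\pi_0$ and the flow received by $s$. Put each $s\in S'$ into $S^*$ independently with probability $\pi(s)$, and divide the flow into each selected $s$ by $\pi(s)$. By Hoeffding's inequality, some outcome has these properties:

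- $(2m'+4\theta)n\le|S^*|\le(4m'+6\theta)n$;
- each vertex of $B'\setminus D$ has at least $(m'+2\theta)n$ neighbors in $S^*$;
- each vertex of $D$ sends at least $1+\eta/2$ into $S^*$.

Each edge now carries at most $2/(\eta\theta n)$, and each vertex still receives at most 1. Consequently
$$e(X',S^*\setminus T')\ge\eta^3n|X'|\quad\text{if } X'\subseteq B' \text{ and } |T'|\le|X'|\le(m'+\theta)n. \tag{4}$$
To see this, use the second property if $|X'\setminus D|\ge\eta|X'|/4$. Otherwise at least $\eta|X'|/5$ of the flow from $X'$ avoids $T'$. Taking $|X'|=1$ gives the asserted bound on degrees into $S^*$.

The minimum degree of $G[U_1,U_2]$ is now at least $\eta^3n$. Let $X'\subseteq U_2$ and $Y\subseteq U_1$ be as in Definition 2. Then $|U_1\setminus Y|\le|X'|$ and $|U_2\setminus X'|\le|Y|$.

If $|X'|\le(m'+\theta)n$, apply (4). Otherwise each vertex of $Y\cap S'$ has at least $\theta n/2$ neighbors in $X'$. This suffices unless most of $Y$ lies outside $S'$. In that case $|Y|\le2|U_1\setminus S'|$, so each vertex of $Y\setminus S'$ has at least $\lambda n/2$ neighbors in $X'$. ∎

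**Claim 3.2.4.** *We may assume that $t'n\ge2$.*

**Proof.** Suppose $n-2|B'|\le1$. Then $t\approx x\approx q\approx0$ and $m'\approx1/10$. Every vertex outside $B'$ has $\gtrsim2/5$ neighbors in $B'$.

Call a vertex of $B'$ *mixed* if it has at least $n/8$ neighbors in $B'$. Start with $U_1=V\setminus B'$ and $U_2=B'$. While $|U_2|>|U_1|$ and $U_2$ has a mixed vertex, move one such vertex to $U_1$. Only $O(\lambda n)$ vertices move.

Let $H=G[U_1,U_2]$, and let $g=O(\lambda n)$ be the difference of its class sizes. Vertices that are not mixed have degree at least $0.27n$ in $H$. If $|U_2|>|U_1|$, then $U_2$ has no mixed vertex and Lemma 2.1(c) applies. Otherwise $g\le1$ and Claim 3.2.3 applies. So $H$ is $\gamma$-robust, where $\gamma=1/100$ if $g\ge2$ and $\gamma=\eta^4$ if $g\le1$.

Let $U$ be a largest class and $U'$ the other class. A hamiltonian path with both ends in $U'$ shows that $G[U]$ contains a linear forest $J$ with $g+1$ edges and no isolated vertex. If $g\ge2$, then $J$ has two disjoint end edges. The same can be arranged if $g=1$ and $G[U]$ has two disjoint edges.

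In the remaining cases $G[U']$ has an edge, which we add to $J$. Such an edge exists by symmetry if $g=0$, and because $G$ has two disjoint triangles if $g=1$.

Choose disjoint end edges $u_1v_1,u_2v_2$ of $J$, with ends $u_1,u_2$, in different components unless $J$ is connected. We may assume that $u_i$ and $v_i$ have at least $\gamma n$ common neighbors in $H$. This is automatic if neither is mixed, and in particular if $g\ge2$.

Suppose then that $g\le1$ and $v$ is mixed. Each of its at least $\eta^3n$ neighbors in $S'$ has at least $n/50$ common neighbors with $v$ in $U_2$. Hence $v$ has $\Omega(n)$ neighbors in its own class with which it shares at least $\gamma n$ neighbors in $H$. This is immediate if $v\in U_1$ and follows by averaging if $v\in U_2$.

If $v_i$ is mixed, replace $u_i$ by a new neighbor of this kind. If only $u_i$ is mixed, replace $u_iv_i$ by such an edge from $u_i$ to a new vertex, discarding $v_i$ if it becomes isolated. Neither change affects the number of edges of $J$ in either class.

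By Lemma 2.1(a) and (b), we can join the components of $J-\{u_1,u_2\}$ into a $(v_1,v_2)$-path $Q$ avoiding $u_1,u_2$, using paths of $H$ of length at most $12/\gamma$. If both ends of $Q$ are in $U$, then $Q$ has $g-1$ edges inside $U$. Otherwise it has one end in each class and $g$ edges inside $U$. It has no edge inside $U'$.

In both cases $Q$ has $g$ more vertices in $U$ than in $U'$. So $H-V(Q)$ is balanced, and Lemma 3.3 gives a spanning closed strip. ∎

**The paths outside $B'$.** We distinguish three subcases:

- the *matching subcase*, $t-q+m\le c$;
- the *loose subcase*, $t-q+m>c$ and $m'>c^3$;
- the *tight subcase*, $t-q+m>c$ and $m'\le c^3$.

A component consisting of one edge inside $Z$ is called a *pair*. In the matching subcase $m,x=O(c)$, and $F[W]$ has $(1/5-O(c))n$ pairs.

The forest $F_1=F[R\setminus K]$ has $\approx t'\lesssim1/5$ edges and $O(\lambda n)$ ends outside $Z$. Let $D$ now denote the set of non-normal vertices of $X$ adjacent to at least $\theta n$ ends of $F_1$. Then $|D|=O(\lambda n)$, and $K\cap X\subseteq D$ by Claim 3.2.1(c). Hence $F-(B'\cup D)$ has at most $|B'|+|D|-1$ components, among them the vertices of $S'$.

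Join each vertex of $D$ to two ends of $F_1-D$ in $Z$, using distinct components throughout. This gives a spanning linear forest of $G-B'$ with at most $|B'|-1$ components. Delete $O(\lambda n)$ edges to obtain exactly $|B'|-1$ components. In the matching subcase, delete only edges of pairs.

Let $F'$ be the part of this forest on $R$, and call its components *items*. It has $t'n+1\ge3$ edges, $\lesssim q$ items, and $O(\lambda n)$ ends outside $Z$. Moreover,
$$\#\{\text{items}\}+|S'|=|B'|-1. \tag{5}$$

Call a vertex *plain* if it lies in $W\setminus Z$ or is a non-normal vertex of $X\setminus D$. Every edge of $F'$ meets $Z$ or joins two plain vertices. A plain vertex has $\lesssim\theta$ neighbors among $S'$ and the ends of $F'$. So it has $\gtrsim2/5-t'-\theta$ neighbors in $B'$.

In the matching subcase only, call a vertex of $R$ *weak* if it has fewer than $n/100$ neighbors in $B'$. A weak vertex lies in $X$, is not plain, and has two $F'$-neighbors in $Z$.

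By Claim 3.2.2, in all three subcases every non-weak $v\in R$ satisfies
$$|N(v)\cap B'|\gtrsim3m-2x+c,\qquad |N(v)\cap N(z)\cap B'|\gtrsim2m'+c\quad(z\in Z). \tag{6}$$
Call an edge *poor* if its two vertices have fewer than $cn/2$ common neighbors in $B'$.

**Claim 3.2.5.** *We may assume that $F'$ has disjoint end edges $u_1v_1,u_2v_2$, with ends $u_1,u_2$, such that $u_i,v_i$ have at least $(m'+\theta)n$ common neighbors in $B'$. These edges lie in different items unless only one item is nontrivial. In the matching subcase they are pairs. In the tight subcase $F'$ has $O(cn)$ poor edges.*

*Any changes made to $F'$ preserve its number of edges and affect only $O(1)$ ends and $O(1)$ edges meeting $Z$.*

**Proof.** In the matching subcase, take two pairs. In the loose subcase every edge has enough common neighbors. This follows from (6), or for two plain vertices from
$$2(2/5-t'-\theta)-b'=3m'-2\theta .$$

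Consider the tight subcase, and suppose $F'$ has a poor edge $uv$. By (6), both $u$ and $v$ are plain. Let $I$ be the set of vertices of degree 2 in $F'$, so $|I|\lesssim1/5$. The degrees of $u$ and $v$ into $I$ sum to $\gtrsim4/5-2\theta-b'-c/2$. Therefore $|I|\ge(1/5-c)n$, and each of $u,v$ is adjacent to all but $cn$ vertices of $I$. In particular there are at most $2cn$ nontrivial items.

Suppose there are more than $100cn$ poor edges. Orient each item, and greedily choose three disjoint poor edges $y_jz_j$ inside $I$, directed from $y_j$ to $z_j$, that are pairwise completely joined. Each $y_j$ has at least $0.19n$ neighbors in $B'$. So two of them, say $y_1,y_2$, have at least $n/20$ common neighbors there.

Replace $y_1z_1,y_2z_2$ by $y_1y_2,z_1z_2$. The result is a linear forest with the same degrees and fewer poor edges. Repeating this, we leave at most $100cn$ poor edges.

If the edge at an end $u$ is poor, choose a neighbor $w\in I$ of $u$ at $F'$-distance at least 4 from all ends and all poor edges. Add $uw$ and delete an edge at $w$, choosing the edge toward $u$ if $u$ and $w$ lie in the same item. This replaces $u$ by an end whose edge is not poor, and leaves the edges at the other ends unchanged.

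After at most three such steps, either no end edge is poor or three ends have edges that are not poor. In either case the required edges exist. ∎

**Blocks.** List and orient the nontrivial items so that the first begins with $u_1v_1$ and the last ends with $v_2u_2$. We divide their vertices, other than these four and the weak vertices, into subpaths called *blocks*. Each block will receive one parent from $B'$.

If $q\ge\theta$, choose in each nontrivial component of $F[W]$, where possible, an edge containing an end in $Z$. Make it a *double block* if it belongs to $F'$ and avoids $u_1,v_1,u_2,v_2$. There are then $\approx q$ double blocks. All other blocks are single vertices. If $q<\theta$, use no double blocks. In either case,
$$\#\{\text{blocks}\}+\#\{\text{trivial items}\}\lesssim t+x+\tau+\theta\lesssim t'+\theta. \tag{7}$$

Outside the loose subcase we need to save some parents. We do this by merging blocks, or by making an item the *guest* of a *host* block. A guest is removed from the list and will share the parent of its host.

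In the matching subcase, a weak vertex has at least $0.38n$ neighbors in $R$, all but $O(cn)$ of them in pairs that are blocks. Assign to each weak vertex its own such pair containing a neighbor. Call this pair its *carrier*, and remove it from the list. Then make $\lfloor n/20\rfloor$ further pairs the guests of equally many other pairs.

In the tight subcase, put $h=\lceil c^2n\rceil$ and apply the first rule whose condition holds.

1. If at least $cn$ blocks are pairs, make $h$ of them guests of $h$ others. Place the hosts consecutively in the list.
2. If at least $cn$ trivial items lie in $Z$, make $h$ of them guests of $h$ consecutive blocks.
3. If at least $cn$ blocks are single vertices of $Z$, merge $h$ of them with adjacent blocks of their items, using each block at most once.
4. If $x-\tau\ge c$, do nothing.
5. Otherwise choose $h$ disjoint edges of $F'$ that are not poor and join one-vertex blocks. Make each of them a block.

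Rule 5 can be carried out. The failure of rules 2 and 3 gives $\tau=O(c)$, and that of rule 4 then gives $x=O(c)$. Apart from $O(\lambda n)$ exceptions, a nontrivial component of $F[W]$ is a pair of $F'$, is attached to $X$, or has an end forming a one-vertex block in $Z$. Thus $q=O(c)$. So only $O(cn)$ of the more than $n/6$ edges of $F'$ are unsuitable.

In the tight subcase, each merged block, and each host together with its guest, has at least $cn/2$ common neighbors in $B'$. This follows from Claim 3.2.2 and (6):

- two pairs have $\gtrsim b'-4m=2t+m'\gtrsim2c$, since $t\gtrsim c$ under rule 1;
- a vertex of $Z$ and a double block have $\gtrsim b'-3m-t+q\gtrsim t+m\gtrsim1/10$;
- a vertex of $Z$ and one other vertex are covered by (6), and rule 5 holds by definition.

Let $Pn$ be the number of blocks still in the list plus the number of trivial items that are not guests. By (7), in every subcase
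$$P\le t'+m'/4-20\theta. \tag{8}$$
In the matching subcase we even have $P\le t'-1/25$.

**A strip with empty positions.** We build a strip in which some positions, called *slots*, will later be filled from $B'$. It also uses distinct *spare* vertices from $S'\setminus S^*$; we check below that there are enough.

Start with a triangle whose root is a slot, whose top is $v_1$, and whose bottom is $u_1$. Process the blocks in order, as follows.

1. Add a spare vertex as the root.
2. If the block begins an item, add a top slot. If it does not begin an item, or if it has a guest, add a bottom slot.
3. Add a slot as the root, and add the vertices of the block at the top. If a bottom slot was added, also add at the bottom the guest, or a spare vertex if there is no guest.

When the block is preceded in its item by a weak vertex $v$, modify step 1. Add instead the two vertices of its carrier as successive roots, the first receiving $v$ at the top.

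Next, for each remaining trivial item, add a spare root, a bottom slot, a root slot, and the item at the bottom.

Finally add a spare root $s$ and a bottom slot. Choose a further spare vertex $a$, and regard it as a neighbor of this slot. If the last item is just $v_2u_2$, also add a top slot, and regard $v_2$ as its neighbor.

Call the top and bottom slots *leaf slots*. We insert $O(\lambda n)$ additional spare vertices, processed as one-block items in the list or as trivial items, so that each leaf slot has at most one neighbor outside $Z$.

There are $\lesssim P$ root slots and, by (7), $\lesssim t'+\theta$ leaf slots. By (3) and (8), the total number $\sigma$ of slots satisfies
$$\sigma\le(2t'+m'/4-18\theta)n,\qquad |B'|-\sigma\ge(4m'+17\theta)n. \tag{9}$$

Moreover, $\sigma$ equals the number of items plus the number of spare vertices other than $a$. To see this, match the first slot with the first item, and each later root slot with the preceding spare root or carrier. Match the last bottom slot with $s$, and each other leaf slot with the item or spare vertex following it.

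By (5), exactly $|B'|-\sigma-1$ vertices of $S'$ remain, counting $a$. By (9) this exceeds $|S^*|$. So the spare vertices can indeed be chosen outside $S^*$.

**Claim 3.2.6.** *The slots can be filled by distinct vertices of $B'$, each adjacent to all neighbors of its slot, leaving at least $\lambda n$ common neighbors of $u_2,v_2$ in $B'$ unused.*

**Proof.** No two slots are adjacent, so the *candidates* for a slot are the common neighbors in $B'$ of boundedly many known vertices. Reserve $\lceil\lambda n\rceil$ common neighbors of $u_2,v_2$. Then fill the first root slot, which has $\gtrsim\theta$ candidates by Claim 3.2.5.

In the matching subcase, each vertex of $W$ misses $O(cn)$ vertices. A slot has at most one neighbor in $X$, and that neighbor is not weak. So the $O(cn)$ slots with a neighbor in $X$ have at least $n/200$ candidates each, and we fill them first. Every other slot has $|B'|-O(cn)$ candidates, whereas $\sigma\le|B'|-n/30$.

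In the other subcases we fill the slots greedily, in the order of the following table. Each row refers only to slots not covered earlier. Put $c_*=c^2$ in the tight subcase and $c_*=0$ in the loose subcase.

| Slots | Candidates ($\gtrsim$) | Used by the end of the row ($\lesssim$) |
|---|---|---|
| Leaf slots with a neighbor outside $Z$; parents of hosts and merged blocks | $c/3$ | $c_*$ |
| Root slots with a child in $X$ | $x+c$ | $x+c_*$ |
| Parents of double blocks | $t'+q$ | $x+q+c_*$ |
| Other root slots | $t'+q+m$ | $P$ |
| Leaf slots with a neighbor in $R$ | $t'+t+2m'$ | $P+q$ |
| Other leaf slots | $2t'+2m'$ | $\sigma/n$ |

A root slot has at most three spare neighbors, and a leaf slot has a spare parent and two other neighbors. The first row thus follows from (6) and the bounds on hosts and merged blocks. By Claim 3.2.2 and (6), the other candidate bounds are, in order,
$$(3m-2x+c)-3m',\qquad b'-m-(m+t-q)-3m',$$
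$$b'-(m+t-q)-3m',\qquad b'-2m-m',\qquad b'-3m'.$$
The fifth row contains $\lesssim q$ slots. Indeed, the guests are consecutive along the bottom, as are the remaining trivial items, so all but $O(\lambda n)$ of these slots immediately precede an item.

In each row the middle entry exceeds the last by at least $\theta/2$. In the third row the difference is $t+x-c_*$. Here $t\gtrsim\theta$ whenever double blocks exist, and $t+x\gtrsim t'/2\ge1/11$ in the tight subcase. For the last three rows, use (8), (9) and $q\lesssim t$. So the greedy procedure succeeds. ∎

Let $U_2$ be the unused part of $B'$. Let $U_1$ consist of $u_2$ and the remaining vertices of $S'$, including $a$. Both sets have size $|B'|-\sigma$, and $G[U_1,U_2]$ is $\eta^3$-robust by Claim 3.2.3. By (9), the vertices $a$ and $s$ have at least $\theta n$ common neighbors in $U_2$.

Lemma 3.2 gives a spanning ladder of $G[U_1,U_2]$ whose first rung joins $a$ to a neighbor of $s$, and whose last rung joins $u_2$ to a neighbor of $v_2$. Continue the strip along this ladder, with the side containing $a$ at the bottom. The vertex $v_2$ is adjacent to the current top and to both vertices of the last rung. Adding it at the top and closing the strip completes the proof. ∎

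### 3.3 Proof of Theorem 3.3

Call an edge *thick* if it lies in at least $n/16$ triangles. In any triangle, the three pairwise intersections of neighborhoods have total size at least $3\delta(G)-n$. So every triangle contains a thick edge, and $G$ has disjoint thick edges $a_1v_1,a_2v_2$.

Partition $V$ randomly into two classes as equal as possible. With high probability, each class contains at least $n/6$ neighbors of every vertex, at least $n/40$ common neighbors of $a_i,v_i$ for $i=1,2$, and at most $(1/2+\varepsilon)N$ vertices of each cluster.

We claim that the bipartite graph between the classes is $\eta$-robust, even after at most 100 vertices are moved or deleted. Let $X,Y$ be as in Definition 2. If one of them has at most $n/20$ vertices, the minimum degree suffices.

Otherwise let $\mathcal X$ and $\mathcal Y$ index the clusters meeting $X$ and $Y$, respectively, in more than $\varepsilon N$ vertices. These sets are nonempty and satisfy $|\mathcal X|+|\mathcal Y|\ge(1-\nu)k$. They do not form a hole, so
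$$e(X,Y)\ge(d-\varepsilon)\varepsilon^2N^2\ge\eta n^2 .$$
This proves the claim.

Temporarily delete $a_1,a_2$. Put $v_1,v_2$ in the same class if $n$ is odd, and in different classes otherwise. The bipartite graph is connected with minimum degree at least $n/7$, so it contains a $(v_1,v_2)$-path $Q$ with at most 25 vertices. By the placement of its ends, $n-|Q|$ is even.

Delete $V(Q)$, restore $a_1,a_2$, and move a few vertices to balance the classes. Lemma 3.3 now gives a spanning closed strip. ∎

## 4 Proof of Theorem 1.1

Clearly 2 implies 1. An exceptional graph has neither two disjoint triangles nor a spanning wheel, so 1 implies 3 by Barefoot's theorem.

Suppose that $G$ satisfies 3. By Theorem 1.2, we may assume that $G$ has no two disjoint triangles. We show that it has a spanning wheel, which is pancyclic.

We use Häggkvist's theorem [8]: a triangle-free graph of order $h$ with minimum degree greater than $3h/8$ has a partition $C_1,\dots,C_5$ in which all edges join cyclically consecutive classes. If the graph is not bipartite, all five classes are nonempty.

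We also use that $G-A$ has at most $|A|-1$ components whenever $|A|\ge2$. This follows from a hamiltonian path with both ends in $A$. In particular, independent sets have size at most $(n-1)/2$.

As in Section 3.3, every triangle contains a thick edge. No two thick edges are disjoint, so they either share a vertex or form a triangle.

**Case 1. Some vertex $v$ lies on all thick edges.** Then $G-v$ is triangle-free and has minimum degree at least $2(n-1)/5$.

Suppose $G-v$ is not bipartite. The five sums $|C_{i-1}|+|C_{i+1}|$ total $2(n-1)$, so each equals $2(n-1)/5$. Hence the classes have equal size, consecutive classes are completely joined, and $v$ is adjacent to all other vertices. Thus $G$ has a spanning wheel.

If $G-v$ is bipartite, both classes have size $(n-1)/2$. Since $G$ is not exceptional, $v$ has degree $n-1$. A balanced bipartite graph whose degrees exceed half the class size is hamiltonian [13]. So again $G$ has a spanning wheel.

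**Case 2. The thick edges form a triangle $\Delta$.** Then $G^\circ=G-E(\Delta)$ is triangle-free, and Häggkvist's theorem applies.

Suppose $G^\circ$ is not bipartite. Some $i$ satisfies $|C_{i-1}|+|C_{i+1}|\le2n/5<\delta(G)$, which forces $C_i\subseteq V(\Delta)$. Then $|C_{i-2}|,|C_{i+2}|\ge\delta(G)-5$ and $|C_{i-1}|+|C_{i+1}|\ge\delta(G)-2$. These numbers sum to more than $n$, a contradiction.

So $G^\circ$ is bipartite. The vertices of $\Delta$ pairwise have common neighbors in $G^\circ$, so they lie in one class $A$. The other class $B$ is independent in $G$, and $G-B$ has $|A|-2$ components. Therefore $|B|<|A|\le|B|+1$. Then $G$ is exceptional, a contradiction. This proves the equivalence.

**Sharpness.** Split $n-1$ vertices into independent sets $C_1,\dots,C_5$ as equal as possible, with the larger sets consecutive. Join consecutive sets completely. This graph has minimum degree $\lfloor2(n-1)/5\rfloor$ and is regular exactly when $5\mid n-1$.

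Add a vertex $v$ adjacent to all vertices except one vertex $w$ of maximum degree. The resulting graph $G$ has minimum degree $\lceil(2n+3)/5\rceil-1$. Its independence number is $2n/5+O(1)$, so it is not exceptional. Every triangle contains $v$, and no vertex has degree $n-1$. Hence $G$ has no spanning Halin subgraph.

It remains to show that $G$ is hamiltonian-connected. Put $v$ into the class of $w$, so that consecutive classes are still completely joined. Given two prescribed ends, let $D_i$ be $2|C_i|$ minus the number of these ends in $C_i$. With indices modulo 5, put
$$e_i=\tfrac12\,(D_i+D_{i+1}-D_{i+2}+D_{i+3}-D_{i+4}).$$
Each $e_i$ is an integer equal to $n/5+O(1)$, and $e_{i-1}+e_i=D_i$.

The multigraph with $e_i$ edges between $i$ and $i+1$ therefore has an Euler trail between the classes of the two prescribed ends. This trail visits each $i$ exactly $|C_i|$ times. Replacing the visits by distinct vertices of the corresponding classes gives the required hamiltonian path. ∎
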